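\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}\ }{\hspace*{\fill}$\Box$\end{trivlist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MZ}{\mathcal{Z}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\title{\textbf{Sharp bounds for distance-two coloring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that every vertex of a graph $G$ selects at most $\rho$ of its neighbors, and that these must receive distinct colors. Let $\sigma_\rho(G)$ be the number of colors needed in the worst case. Dvo\v r\'ak and Esperet proved that $\sigma_2(G)\le k$ implies both $\sigma_\rho(G)\le C_k\,\rho$ and a bound on the star chromatic number. We make this theorem quantitative. For every fixed $\rho$, the largest possible value of $\sigma_\rho(G)$ is $\Theta(k^{\rho-1})$, so an upper bound noted by van den Heuvel is optimal up to a constant factor. The best constant $C_k$ and the largest possible star chromatic number both lie between $\exp(\Omega(k^{1/3}))$ and $\exp(O(k\log k))$. In particular, neither is polynomial in $k$.

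\bigskip\noindent
\emph{Keywords}: Distance-two coloring; star coloring; strong coloring of hypergraphs.
\end{abstract}

\section{Introduction}

A \emph{neighborhood system} $\Sigma$ for a graph $G$ specifies a set $\Sigma(v)$ of neighbors of each vertex $v$. Let $\rho(\Sigma)$ be the largest size of these sets. Let $\chi(\Sigma)$ be the least number of colors in a vertex coloring, not necessarily proper, that is injective on each of them. Such colorings were introduced by Amini, Esperet and van den Heuvel~\cite{AEH} for graphs on surfaces. We write $\sigma_\rho(G)$ for the maximum of $\chi(\Sigma)$ over all systems with $\rho(\Sigma)\le\rho$. The \emph{star chromatic number} $\chi_s(G)$ is the least number of colors in a proper coloring with no 2-colored path on four vertices.

The main theorem of Dvo\v r\'ak and Esperet~\cite{DE} says that four properties of a class $\MF$ of graphs are equivalent: $\sigma_\rho\le C_\MF\,\rho$ on $\MF$ for some constant $C_\MF$; every $\sigma_\rho$ is bounded on $\MF$; $\sigma_2$ is bounded on $\MF$; and $\chi_s$ is bounded on $\MF$. The proof combines results of Dvo\v r\'ak~\cite{Dvo} on subdivisions with the inequality
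\begin{equation}\label{eq:DE}
\sigma_\rho(G)\le\chi_s(G)^2\rho .
\end{equation}

Thus $\sigma_2$ controls all the other parameters, and one may ask how tightly. Define
\[
\Phi(k,\rho)=\max\{\sigma_\rho(G):\sigma_2(G)\le k\},\qquad
\Psi(k)=\max\{\chi_s(G):\sigma_2(G)\le k\}.
\]
It is shown in~\cite{DE} that $\Phi(k,\rho)\le k^{\binom\rho2}$. Prompted by that paper, van den Heuvel~\cite[Section 4.3.2]{IML} noted, in the language of hypergraphs, the stronger bound $k^{\rho-1}$, and asked for better ones. We know of no earlier lower bound on $\Phi(k,\rho)$ that is superlinear in $k$.

\medskip

In Section~\ref{sec:star} we state our main theorem. It gives $\Phi(k,\rho)=\Theta(k^{\rho-1})$ for every fixed $\rho$. It also shows that $\Psi(k)$, and $\Phi(k,\rho)/\rho$ for every $\rho\ge k^{1/3}$, are of the form $\exp(k^{\Theta(1)})$. The upper bounds are elementary and are proved there. The main contribution is the construction behind the lower bounds. We prepare its ingredients in Section~\ref{sec:tools}, carry out its inductive step in Section~\ref{sec:lifts}, and complete it in Section~\ref{sec:combs}.

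\section{Star coloring}\label{sec:star}

Throughout the paper, $[n]=\{1,\dots,n\}$ and $c_0=1/40000$.

\begin{theorem}\label{th:main}
The following hold for all integers $k,\rho\ge2$.
\begin{itemize}
\item[(i)] $(c_0k/\rho^4)^{\rho-1}\le\Phi(k,\rho)\le k^{\rho-1}$.
\item[(ii)] If $\rho\ge k^{1/3}$, then $e^{\lfloor c_0k^{1/3}\rfloor}\rho\le\Phi(k,\rho)\le k^{2k+O(1)}\rho$.
\item[(iii)] $e^{\lfloor c_0k^{1/3}\rfloor/2}\le\Psi(k)\le k^{k+O(1)}$.
\end{itemize}
\end{theorem}

All three lower bounds come from the next statement.

\begin{theorem}\label{th:lower}
For all integers $k\ge2$ and $1\le d<r\le\rho$, there is a bipartite graph $G$ with
\[
\sigma_2(G)\le k\qquad\text{and}\qquad\sigma_\rho(G)\ge\rho\left(\frac{c_0(r-d)k}{r^4}\right)^{d}.
\]
\end{theorem}

For (i), take $r=\rho$ and $d=\rho-1$. For (ii), take $d=\lfloor c_0k^{1/3}\rfloor$ and $r=2d$, so that the fraction exceeds $e$; if $d=0$, use the star $K_{1,\rho}$ instead. By~\eqref{eq:DE}, the lower bound in (ii) implies the one in (iii), and the upper bound in (iii) implies the one in (ii). The two remaining upper bounds are given by the following lemmas.

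\begin{lemma}[\cite{IML}]\label{lem:power}
If $\sigma_2(G)\le k$, then $\sigma_\rho(G)\le k^{\rho-1}$.
\end{lemma}
\begin{proof}
This is clear for $\rho=1$. Otherwise, select a pair in each set $\Sigma(v)$ of size at least two, and separate these pairs using $k$ colors. Each color class meets each $\Sigma(v)$ in at most $\rho-1$ vertices, so by induction it can be colored with $k^{\rho-2}$ colors of its own.
\end{proof}

\begin{lemma}\label{lem:star}
If $k\ge2$ and $\sigma_2(G)\le k$, then $\chi_s(G)\le k^{k+O(1)}$.
\end{lemma}
\begin{proof}
We first show the following, for every system $\Sigma$ and every $S\subseteq V(G)$.

\smallskip\noindent
($*$) At most $k^3|S|$ vertices $v$ satisfy $|\Sigma(v)\cap S|>k$.

\smallskip\noindent
Suppose there are $n$ such vertices. For each of them, fix $k+1$ elements of $\Sigma(v)\cap S$ and select a random pair among these. A given $k$-coloring of $S$ separates all selected pairs with probability at most $e^{-n/k^2}$. Some $k$-coloring always does, so $n\le k^2|S|\ln k$. This proves ($*$).

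Suppose an $n$-vertex subgraph has minimum degree $\delta>k$. Put each of its vertices in $S$ independently with probability $(k+1)/\delta$. A binomial variable with integer mean is at least its mean with probability at least $1/2$, so ($*$) gives $n/2\le k^3(k+1)n/\delta$. Hence $G$ is $D$-degenerate for $D=3k^4$. Orient $G$ with out-degrees at most $D$, and let $\Sigma(v)$ be the out-neighborhood of $v$.

By ($*$), every nonempty $S$ has a vertex that shares a set $\Sigma(v)\cap S$ of size more than $k$ with at most $k^3D^2$ other vertices. Order $V(G)$ by repeatedly placing such a vertex last. A greedy coloring with $k^3D^2+1$ colors separates all pairs in each $\Sigma(v)$, except possibly pairs among its first $k$ elements. By Lemma~\ref{lem:power}, a second coloring with $k^{k-1}$ colors separates those. A third coloring with $2(D+D^2)+1$ colors separates the ends of all directed paths of length one or two.

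The product of the three colorings is proper, and both edges of any 2-colored path on three vertices point to its middle vertex. As in~\cite{Alb,DE}, this rules out 2-colored paths on four vertices.
\end{proof}

Dvo\v r\'ak~\cite{Dvo} proved that the acyclic chromatic number $\chi_a(G)$ is bounded in terms of the chromatic numbers of the graphs whose 1-subdivisions are subgraphs of $G$. These numbers are at most $\sigma_2(G)$, and $\chi_s\le2\chi_a^2$ by~\cite{Alb}. So that bound cannot be made polynomial either.

\begin{corollary}
There are bipartite graphs with acyclic chromatic number $\exp(\Omega(k^{1/3}))$ that contain no 1-subdivision of a graph of chromatic number more than $k$.
\end{corollary}

\section{Four tools}\label{sec:tools}

From now on, fix integers $1\le d<r\le\rho$ and $m\ge2$, and a prime $p$ with $r\le p\le2r$. Set
\[
q=\lceil200r^3m/(r-d)\rceil .
\]
Note that $q\ge400r^2$ and $q\ge rm$.

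\subsection*{Words with few collisions}

A probability distribution $\nu$ on $[q]^n$ is \emph{$\lambda$-tame with kernel $K\subseteq[n]$} if $|K|<d$, every coordinate in $K$ is constant on the support of $\nu$, and
\[
\nu(w)\le\lambda m^dq^{|K|-n}\ \text{ for all }w,\qquad
\nu(\{w:w(i)=c\})\le\lambda m/q\ \text{ for all }i\notin K,\ c\in[q].
\]
Tameness is preserved by appending independent uniform coordinates. It is also preserved by taking the marginal on $[t]$, with kernel $K\cap[t]$. Conditioning a 1-tame distribution on an event of probability at least $1/2$ gives a 2-tame one.

For a family $w=(w_v)$ of words in $[q]^n$, let $\Col(w)$ be the set of coordinates $i$ such that $w_u(i)=w_v(i)$ for some $u\ne v$. The next proof uses a sequential coupling in the manner of Marton~\cite{Mar}.

\begin{lemma}\label{lem:words}
Let $\nu_1,\dots,\nu_r$ be 2-tame distributions on $[q]^n$ with kernels $K_1,\dots,K_r$. There are words $w_v$ in the supports of the $\nu_v$ such that fewer than $r-d$ elements of $\Col(w)$ lie outside $\bigcup_{u\ne v}(K_u\cap K_v)$.
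\end{lemma}
\begin{proof}
Let $\mu$ be a distribution on $[q]$ with entropy $\ln q-\Delta$. We claim that $c\sim\mu$ can be coupled with a uniform $m$-subset $B$ of $[q]$ so that $\Pr(c\notin B)\le\Delta/\ln m$. By the max-flow min-cut theorem, it suffices to show that $\mu(A)\le\Pr(B\cap A\ne\emptyset)+\Delta/\ln m$ for all $A\subseteq[q]$. Put $y=1-|A|/q$. The Gibbs inequality for the function $1_A\ln m$ gives
\[
\mu(A)\ln m\le\Delta+\ln\bigl(m(1-y)+y\bigr)=\Delta+\ln m-\sum_{j\ge1}\frac{(1-1/m)^j}{j}\,y^j .
\]
The coefficients of the series sum to $\ln m$, and the mean of $j$ with respect to them is $(m-1)/\ln m\le m$. By convexity the series is at least $y^m\ln m$. Since $\Pr(B\cap A=\emptyset)\le y^m$, the claim follows.

Independently for each $i\in[n]$, take uniformly random disjoint $m$-subsets $B_1(i),\dots,B_r(i)$ of $[q]$. Generate $w_v$ one coordinate at a time: draw $w_v(i)$ given $B_v(i)$, with fresh randomness, using the above coupling for the conditional law of coordinate $i$ under $\nu_v$. Then $w_v$ has law $\nu_v$. Call $i$ \emph{stray} for $v$ if $w_v(i)\notin B_v(i)$. By the chain rule for entropy, the expected number of stray coordinates is at most $|K_v|+\ln(2m^d)/\ln m\le2d$.

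Fix $u\ne v$ and put $\kappa=m/(q-m)\le2m/q$. If $w_u(i)=w_v(i)$, then $i$ is stray for $u$ or for $v$. Given $B_u$ and $w_u$, a stray value $w_u(i)$ lies in $B_v(i)$ with probability $\kappa$. So the expected number of agreements that are stray for just one of $u,v$ is at most $4d\kappa\le8dm/q$.

Now fix $i\notin K_u\cap K_v$ and $c\in[q]$. Let $f_u$ be the probability, given $B_u$, that $i$ is stray for $u$ and $w_u(i)=c$. Define $f_v$ in the same way. The nontrivial normalized eigenvalues of the Kneser graph on the $m$-subsets of $[q]$ have absolute value at most $\kappa$~\cite{Lov}, and hence so do those of its tensor powers. Therefore
\[
\E f_uf_v\le\E f_u\,\E f_v+\kappa\|f_u\|_2\|f_v\|_2\le\frac{3m}q(\E f_u+\E f_v),
\]
where we used $0\le f_u,f_v\le1$ and $\min(\E f_u,\E f_v)\le2m/q$. Summing over $i$ and $c$ gives at most $12dm/q$. So the expected number of coordinates counted in the lemma is at most $\binom r2\cdot20dm/q<r-d$.
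\end{proof}

\subsection*{Guessing}

The following lemma lets many independent answers behave as if they belonged to a single play of a game. Its first step is a form of hat guessing on complete bipartite graphs, due to Butler, Hajiaghayi, Kleinberg and Leighton~\cite{BHKL}.

\begin{lemma}\label{lem:guess}
Let $O$ be a finite nonempty set and let $t\ge1$. There are a finite set $Y$ and words $\omega(h,y)$ over $O$, for $h\in O^Y$ and $y\in Y$, with the following properties. Each $\omega(h,y)$ has length at most $t$ and ends with $h(y)$. For any $h_1,\dots,h_t$ there is $y$ such that $\omega(h_1,y),\dots,\omega(h_t,y)$ are prefixes of a common word.
\end{lemma}
\begin{proof}
Let $O_1,O_2$ be finite nonempty sets. Let $Y_1=O_2$, and let $Y_2$ consist of all maps $O_1^{Y_1}\to O_2$. Suppose one player sees $f_1\in O_1^{Y_1}$ and another sees $f_2\in O_2^{Y_2}$. Each can guess the other's function so that at least one guessed value is correct. Indeed, the first guesses $f_2(y)=y(f_1)$. Given $f_2$, fewer than $|O_2|$ functions $f_1$ make all these guesses wrong, since otherwise some $y$ maps them onto $O_2$. The second player makes a guess that agrees with each of them somewhere.

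Next we allow $t$ players to use different rules. Let $i\in S_i\subseteq[t]$ for each $i\in[t]$. Player $i$ sees $(h_j)_{j\in S_i}$ and writes, at each $y$, a word of length at most $t$ ending with $h_i(y)$. Call $(S_i)$ \emph{solvable} if, for some $Y$ and some rules, there is always a $y$ at which all words are prefixes of a common word. We show by downward induction on $\sum|S_i|$ that every $(S_i)$ is solvable.

If the sets form a chain, say $S_1\subseteq\dots\subseteq S_t$, then player $i$ writes $h_1(y)\cdots h_i(y)$. Otherwise let $S_i,S_j$ be incomparable. Replacing $S_j$ by $S_i\cup S_j$ gives a system solvable on some $Y'$, and replacing $S_i$ instead gives one solvable on some $Y''$. Apply the first paragraph with $O_1=O^{S_i\times Y'}$ and $O_2=O^{S_j\times Y''}$, and let $Y=(Y_1\times Y')\sqcup(Y_2\times Y'')$. Player $j$ guesses what $i$ sees on each copy of $Y'$, and player $i$ guesses what $j$ sees on each copy of $Y''$. On every copy the players follow its solution, using the guesses for the missing data. On some copy the guess is correct, and there they succeed.

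Finally we prove the lemma by induction on $t$, the case $t=1$ being trivial. Let $Y_-$ work for $t-1$, and let $(\{1\},\dots,\{t\})$ be solvable on $Y_+$. Let $Y$ consist of $Y_-$ and one copy of $Y_+$ for each tuple $(f_1,\dots,f_t)$ of distinct elements of $O^{Y_-}$. On $Y_-$, apply the rule for $t-1$ to $h|_{Y_-}$. On the copy for $(f_1,\dots,f_t)$, act as player $i$ if $h|_{Y_-}=f_i$, and write just $h(y)$ if there is no such $i$. If two of $h_1,\dots,h_t$ agree on $Y_-$, we succeed in $Y_-$. Otherwise we succeed in the copy indexed by their restrictions.
\end{proof}

\subsection*{Sunflowers of partial functions}

For a finite set $\Omega$, let $\MK(\Omega,z)$ be the set of partial functions $\Omega\to\Z_p$ that are undefined at no more than $z$ points. Two partial functions are \emph{opposed} if they differ wherever both are defined.

We use the $\Z_p$-Tucker lemma~\cite{Zie} in the following form, a special case of~\cite[Lemma 1]{Meu}. Suppose each nonempty partial function $A:\Omega\to\Z_p$ has labels $\lambda_1(A)\in\Z_p$ and $\lambda_2(A)\in[\ell]$, with $\lambda_1(A+1)=\lambda_1(A)+1$ and $\lambda_2(A+1)=\lambda_2(A)$. Suppose also that $A\subseteq A'$ and $\lambda_2(A)=\lambda_2(A')$ imply $\lambda_1(A)=\lambda_1(A')$. Then $\ell\ge|\Omega|$.

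\begin{lemma}\label{lem:kneser}
For all $h,N$ there is $z$ such that the following holds for every finite $\Omega$. Assign to each $A\in\MK(\Omega,z)$ a sequence $\zeta(A)$ of $h$ nonnegative integers. Then there are pairwise opposed $A_1,\dots,A_p\in\MK(\Omega,z)$ with this property: if an entry of $\zeta(A_i)$ is at most $N$, or occurs in some $\zeta(A_j)$ with $j\ne i$, then all $p$ sequences have that entry in that position.
\end{lemma}
\begin{proof}
We use a closure similar to that of Razborov~\cite{Raz}. Put $R=N+1+ph$, and regard partial sequences as sets of pairs (position, entry). A partial sequence $\xi$ is a \emph{root} of a family $\MZ$ of sequences if, for every set $D$ of at most $R$ integers, some member of $\MZ$ extends $\xi$ and has all its other entries outside $D$. Every member of $\MZ$ is a root. Let $\cl\MZ$ be the set of partial sequences containing a root.

Suppose $\MZ_1\subseteq\MZ_2\subseteq\cdots$ have strictly increasing closures. For $i\ge2$, pick a root $\xi_i$ of $\MZ_i$ outside $\cl\MZ_{i-1}$. No $hR+2$ of the $\xi_i$ form a sunflower. Indeed, any $D$ is avoided by one of the first $hR+1$ petals, so the common part would be a root before the last member is picked. By the sunflower lemma~\cite{ER}, the closure therefore takes at most $\Lambda=\Lambda(h,R)$ values along any chain of families.

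Let $z=p\Lambda$ and $\MK=\MK(\Omega,z)$. If $|\Omega|\le z$, take all $A_i$ empty. Otherwise, for $A\in\MK$ put
\[
\MZ(A)=\{\zeta(A'):A'\in\MK,\ A'\subseteq A\},\qquad\gamma(A)=\bigl(\cl\MZ(A+i)\bigr)_{i\in\Z_p}.
\]
Suppose no tuple $\gamma(A)$ is constant. Cyclic shifts act freely on these tuples because $p$ is prime. So we can define $\lambda_1(A)$ as a function of $\gamma(A)$ with $\lambda_1(A+1)=\lambda_1(A)+1$. Let $\lambda_2(A)$ be $|\Omega|-z-1$ plus the largest number of values of $\gamma$ on a chain in $\MK$ with top element $A$; this number lies in $[z]$. Since $\gamma$ is monotone, comparable elements with equal $\lambda_2$ have equal $\gamma$. For nonempty $A\notin\MK$, let $\lambda_2(A)=|\dom A|$, and let $\lambda_1(A)$ be the first value of $A$ in a fixed order on $\Omega$. These labels contradict the $\Z_p$-Tucker lemma with $\ell=|\Omega|-1$.

So some $\gamma(A)$ is constant. A minimal element $\xi$ of the common closure is a root of every $\MZ(A+i)$. For $i=1,\dots,p$, choose $A_i\subseteq A+i$ in $\MK$ such that $\zeta(A_i)$ extends $\xi$ and its other entries avoid $0,\dots,N$, the entries of $\xi$, and the entries of the earlier sequences. These functions are as required.
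\end{proof}

\subsection*{Halving}

Consider the following game. We are given finite probability spaces $\Xi_1,\dots,\Xi_M$, each with a uniformly distributed map $\beta$ to $[L]$. Let $\Xi$ be their product and let $B_0=[L]$. In round $i=1,\dots,t$, an opponent shows a $q$-coloring $f_i$ of each $\Xi_j$ and a set $Z_i(\bx)\subseteq[M]$ for each $\bx\in\Xi$. We reply with $B_i\subseteq B_{i-1}$ of size $L/2^i$. At the end, the opponent shows sets $D_j\subseteq\Xi_j$ of probability at least $\varepsilon$ with $\beta(D_j)\subseteq B_t$. Let $\tau_j(\bx)$ be the least $i$ with $j\in Z_i(\bx)$, or $t+1$ if there is none.

\begin{lemma}\label{lem:halve}
For all $M,t$ and $\varepsilon>0$ there is $L$ for which, whatever the spaces, we can guarantee the following. Some $\bx\in\Xi$ has distinct values $\beta(x_j)$ and satisfies, for each $j$ and $\tau=\tau_j(\bx)$:
\begin{itemize}
\item[(a)] if $\tau=t+1$, then $x_j\in D_j$;
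\item[(b)] if $\tau\le t$, then $\beta(x_j)\in B_{\tau-1}\setminus B_\tau$, and some element of $D_j$ has the same colors as $x_j$ under $f_1,\dots,f_\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\eta>0$ small, and then $L$ a large multiple of $2^t$. We identify subsets of $[L]$ with their preimages under $\beta$.

In round $i$, split $\Xi$ into at most $(t+1)^M$ events $W$ according to the vector $(\min(\tau_j,i+1))_j$. Partition each $\Xi_j$ by $f_1,\dots,f_i$ and by membership in $B_{i-1}$. Refine these partitions until their product $\MP_i$ satisfies
\begin{equation}\label{eq:reg}
\Bigl|\E\Bigl[\bigl(1_W-\E[1_W\mid\MP_i]\bigr)\prod_j\psi_j(x_j)\Bigr]\Bigr|\le\eta
\end{equation}
for all $W$ and all $\psi_j:\Xi_j\to[0,1]$. This is the weak regularity argument of Frieze and Kannan~\cite{FK}. Any violation is witnessed by indicator functions, and refining by them raises $\sum_W\|\E[1_W\mid\MP_i]\|_2^2\le1$ by at least $\eta^2$. So the number of cells is bounded independently of $L$.

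Pair up the elements of $B_{i-1}$, and put a random element of each pair in $B_i$. For a cell $A$ of some $\Xi_j$, the expected value of $|\Pr(A\cap B_i)-\Pr(A\cap B_{i-1}\setminus B_i)|$ is at most $L^{-1/2}$. We reply with a set $B_i$ for which the sum of these quantities, over all $j$ and $A$, is at most $\eta$.

At the end of the game, define a function $\Xi_j\to[0,2]$ by
\[
\psi_{j,i}=2\cdot1_{B_{i-1}\setminus B_i}\cdot\E[1_{D_j}\mid\MP_i].
\]
By the choice of $B_i$, the conditional expectations of $\psi_{j,i}$ and $1_{D_j}$ given $\MP_i$ are within $\eta$ in $L^1$. For $0\le i\le t$, let
\[
I_i=\E\Bigl[\prod_{j:\,\tau_j\le i}\psi_{j,\tau_j}(x_j)\prod_{j:\,\tau_j>i}1_{D_j}(x_j)\Bigr].
\]
On each event $W$ of round $i$, the integrands of $I_{i-1}$ and $I_i$ are fixed products, which differ only in that some factors $1_{D_j}$ become $\psi_{j,i}$. By~\eqref{eq:reg}, replacing $1_W$ by its conditional expectation changes each integral by at most $2^M\eta$. After that, every factor may be replaced by its conditional expectation. Hence $|I_i-I_{i-1}|\le(t+1)^M2^M(M+2)\eta$.

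Since $I_0\ge\varepsilon^M$, we get $I_t\ge\varepsilon^M/2$. Tuples with a repeated value of $\beta$ contribute at most $2^MM^2/L<\varepsilon^M/2$. So the integrand of $I_t$ is positive at some other tuple, and this tuple satisfies (a) and (b).
\end{proof}

\section{Lifts}\label{sec:lifts}

Hypergraphs are finite and may have repeated edges. In this section their edges have between $1$ and $r$ vertices. A \emph{choice} $F$ on a hypergraph assigns to each edge $e$ a set $F(e)\subseteq e$ of size $0$ or $2$. We also view $F$ as the graph of chosen pairs.

A \emph{projection} from $H$ to $J$ sends vertices to vertices and edges to edges, mapping each edge bijectively onto its image. We say that vertices and edges lie \emph{over} their images, and we write $e_v$ for the vertex of $e$ over $v$. A \emph{lift} of $J$ is a hypergraph $H$ with a projection to $J$, in which every incidence between a vertex and an edge carries a number in $[\rho]$, its \emph{port}.

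We want lifts in which every choice can be colored with few colors, while these colorings give little help in separating all pairs at once. This is expressed by the following \emph{$(k,t,s)$-game} on a lift $H$ of $J$. Let $U_0=V(H)$. In round $i=1,\dots,t$, Chooser names a choice $F_i$. Painter answers with a proper coloring $g_i:V(H)\to[k]$ of $F_i$ and a set $U_i\subseteq U_{i-1}$ with $g_i(U_i)\subseteq[q]$; she loses if she cannot. At the end, Chooser names $s$ partial functions $\phi_1,\dots,\phi_s:V(H)\to[\rho]$, called \emph{tests}. For $x\in U_t$, write $g(x)=(g_1(x),\dots,g_t(x))$.

Painter wins if there are nonempty sets $Q_v\subseteq U_t$ of vertices over $v$, and sets $C_{v,a}$ of fewer than $d$ positive integers, for $v\in V(J)$ and $a\in[s]$, that satisfy (V) and (E) below. Here $v$ is \emph{$a$-heavy} if $|Q_v\cap\dom\phi_a|\ge m^{-d}|Q_v|$.
\begin{itemize}
\item[(V)] If $v$ is $a$-heavy, there is a 1-tame distribution $\nu_{v,a}$ on $[q]^t$ with kernel $C_{v,a}\cap[t]$ such that, for every $w$, at least $q^{-d}\nu_{v,a}(w)|Q_v|$ vertices $x\in Q_v\cap\dom\phi_a$ have $g(x)=w$.
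\item[(E)] If $\Theta$ is the vertex set of an edge of $J$ and all its elements are $a$-heavy, there are $n\ge t$ and 2-tame distributions $\nu_v$ on $[q]^n$ with kernels $K_v$, for $v\in\Theta$, such that:
\begin{itemize}
\item[(E1)] $K_v\cap[t]\subseteq C_{v,a}$ for all $v$, and $K_u\cap K_v\subseteq C_{u,a}\cap C_{v,a}$ for all $u\ne v$.
\item[(E2)] For every edge $\theta$ with vertex set $\Theta$ and all words $w_v$ in the supports of the $\nu_v$, some edge $e$ over $\theta$ satisfies $g_i(e_v)=w_v(i)$ whenever $i\in[t]$ and $e_v\in U_i$, and has at most
\[
\bigl|\Col(w)\setminus\{i\in[t]:F_i(e)=\emptyset\}\bigr|
\]
lost vertices. A vertex $x\in e$ is \emph{lost} unless $x\in U_t$ and $\phi_a(x)$ is the port of $x$ in $e$.
\end{itemize}
\end{itemize}

Call $J$ \emph{$k$-paintable} if, for all $t,s\ge1$, every hypergraph that projects to $J$ has a lift on which Painter has a winning strategy in the $(k,t,s)$-game. This property is preserved by increasing $k$, and it passes to hypergraphs that project to $J$.

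The base case uses the familiar step of fixing popular coordinates until a family is spread, as in~\cite{ALWZ}.

\begin{lemma}\label{lem:base}
A hypergraph whose edges are singletons is $q$-paintable.
\end{lemma}
\begin{proof}
Any hypergraph $J$ projecting to it has only singleton edges. Let $V(H)=V(J)\times[q]^t$. Over each edge $\{v\}$, take an edge $\{(v,w)\}$ for every $w$ and every port. Painter answers $g_i(v,w)=w(i)$ and $U_i=V(H)$. Put $Q_v=\{v\}\times[q]^t$.

If $v$ is not $a$-heavy, let $C_{v,a}=\emptyset$. Otherwise start with $S=\{w:(v,w)\in\dom\phi_a\}$. While some unfixed coordinate takes one value on more than an $m/q$ fraction of $S$, fix it and keep only the words with that value. After $j$ steps we have $m^{j-d}q^{t-j}\le|S|\le q^{t-j}$, and the first inequality is strict if $j\ge1$. So $j<d$. Let $C_{v,a}$ be the final set of fixed coordinates. The uniform distribution on $S$ is 1-tame with this kernel, and it satisfies (V) because $|S|\ge q^{t-d}$. It also satisfies (E), with $n=t$ and no lost vertices.
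\end{proof}

\begin{lemma}\label{lem:step}
Let $V(J)=V_0\sqcup V_1$, where every edge is contained in $V_0$ or has at most one vertex in $V_0$. Let $J_0$ be the hypergraph on $V_0$ formed by the edges contained in $V_0$. Let $J_1$ be the hypergraph on $V_1$ formed by the traces of the other edges. If $k\ge3q$, $J_0$ is $k$-paintable and $J_1$ is $(k-2q)$-paintable, then $J$ is $(k+p+1)$-paintable.
\end{lemma}
\begin{proof}
The hypotheses pass to hypergraphs projecting to $J$, so it suffices to construct a lift of $J$ itself for given $t,s$. As in Tutte's construction of triangle-free graphs of large chromatic number, we attach many copies of one piece $P$ to a common base. The base consists of blocks $X_1,\dots,X_L$, each indexed in part by all possible choices on the earlier ones.

\medskip\noindent
\emph{The piece.} An edge of $J$ is \emph{crossing} if it meets both $V_0$ and $V_1$. In $J_1$, replace the trace of each crossing edge $\theta$ by one copy of each \emph{type} $(\theta,a,w,\alpha)$, where $a\in[s]$, $w\in[q]^t$ and $\alpha\in[\rho]$. Let $P$ be a lift of the result, with a fixed winning strategy for the $(k-2q,t,s)$-game. The edges of $P$ over these copies are called \emph{slots}, and are numbered $1,\dots,M$. If slot $j$ has type $(\theta,a,w,\alpha)$, let $v(j)$ be the vertex of $\theta$ in $V_0$.

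\medskip\noindent
\emph{The parameters.} Take $L$ from Lemma~\ref{lem:halve} for $M$, $t$ and
\[
\varepsilon=2^{-t}(\rho+1)^{-sq^t|V_0|}q^{-d-t}/(2\rho).
\]
Put $T=2^{Lt}$. For $b=L,L-1,\dots,1$, let $t_b=tT+\sum_{b'>b}z_{b'}$, and take $z_b$ from Lemma~\ref{lem:kneser} with $h=dsT|V_0|$ and $N=t_b$. None of these numbers depends on the sizes of the blocks.

\medskip\noindent
\emph{The blocks.} We build $X_1,\dots,X_L$ in this order. Let $\Omega_b$ be the set of pairs $(i,F)$, where $i\in[t]$ and $F$ is a choice on $X_1\cup\dots\cup X_{b-1}$. Let $J^b$ have vertex set $V_0\times\MK(\Omega_b,z_b)$. For every edge $\theta$ of $J_0$ and every pairwise opposed family $(A_v)_{v\in\theta}$, it has an edge $\{(v,A_v):v\in\theta\}$. Since $J^b$ projects to $J_0$, it has a lift $H_b$ with a winning strategy for the $(k,t_b,sT)$-game. Fix one such strategy.

Apply Lemma~\ref{lem:guess} with $t_b$ in place of $t$, and with $O$ the set of pairs consisting of an element of $[t]$ and a choice on $H_b$. Let $X_b$ be the disjoint union of copies of $H_b$ indexed by $y\in Y$. For $x\in X_b$ over $(v,A)$, write $A(x)=A$.

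Let $i\in[t]$, and let $F$ be a choice on any hypergraph containing $X_b$. Define $h\in O^Y$ by letting $h(y)$ consist of $i$ and the restriction of $F$ to copy $y$. In each copy $y$, play the choices listed in $\omega(h,y)$ against the fixed strategy, and keep its last answer. Together these answers give a proper $k$-coloring $g^b(i,F)$ of $F$ on $X_b$, and a set $U^b(i,F)$ on which this coloring takes values in $[q]$.

\medskip\noindent
\emph{The lift.} Consider tuples $\bx=(x_1,\dots,x_M)$ of vertices from distinct blocks, with $x_j$ over $v(j)$. Such a tuple is \emph{admissible} if, whenever $x_j\in X_b$ and $x_{j'}\in X_{b'}$ with $b<b'$,
\begin{equation}\label{eq:adm}
x_j\in U^b(i,F)\quad\text{for all }(i,F)\in\Omega_{b'}\setminus\dom A(x_{j'}).
\end{equation}
For every admissible $\bx$, take a new copy $P_\bx$ of $P$. Add the \emph{attachment} $x_j$ to its slot $j$, with the port $\alpha$ given by the type of the slot. The blocks and these pieces form a lift $H$ of $J$.

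\medskip\noindent
\emph{Painter's answers.} Her only decisions will be sets $[L]\supseteq B_1\supseteq\dots\supseteq B_t$. In round $i$ we first define a provisional answer $(\hat g_i,\hat U_i)$. On $X_b$ it is $(g^b(i,F_i),U^b(i,F_i))$. On $P_\bx$ it is the answer of the strategy for $P$ to $F_1^\bx,\dots,F_i^\bx$. Here $F_i^\bx$ is obtained from $F_i$ by replacing every pair that contains an attachment by $\emptyset$.

Slot $j$ of $P_\bx$ \emph{clashes} in round $i$ if $F_i$ chooses in it a pair $\{x_j,x'\}$ with $x'\in\hat U_i$ and $\hat g_i(x')=\hat g_i(x_j)$. The block $X_b$ is \emph{alive} in round $i$ if $b\in B_i$. The piece $P_\bx$ is \emph{alive} in round $i$ if, in every round $i'\le i$, all its attachments lie in $\hat U_{i'}$ and no clashing slot has its attachment in a block that is alive in round $i'$. Let $U_i$ consist of the vertices of $\hat U_1\cap\dots\cap\hat U_i$ in the blocks and pieces that are alive.

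The coloring $g_i$ is obtained from $\hat g_i$ as follows.
\begin{enumerate}
\item In each block that is not alive, exchange the colors $c$ and $q+c$ for all $c\in[q]$.
\item Consider $x\in X_b\setminus\hat U_i$, and restrict $(i,F_i)$ to an element of $\Omega_b$. If $A(x)$ is defined there, recolor $x$ with that value, regarded as one of $p$ new colors. Otherwise call $x$ \emph{exceptional}.
\item In every piece, add $2q$ to the colors of all vertices outside $U_i$.
\item If a chosen pair consists of an exceptional attachment and a vertex $x'$ of a piece, recolor $x'$ with one further new color.
\end{enumerate}
This uses at most $k+p+1$ colors. After step 3 the coloring is proper inside each piece. It is also proper inside each block, because the functions $A(x)$ along an edge are opposed. Suppose a chosen pair $\{x_j,x'\}$ is monochromatic and $x_j$ is not exceptional. The color of $x_j$ is new or lies in $[2q]$. So $x'\in U_i$, the block of $x_j$ is alive, and the slot clashes. This is impossible, since $x'\in U_i$ means that the piece is alive.

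By~\eqref{eq:adm}, a piece has at most one exceptional attachment, and if it has one it is not alive. So step 4 recolors at most one vertex of each piece, and none of $U_i$. Hence $g_i$ is proper and equals $\hat g_i$ on $U_i$, and Painter's answer is legal.

\medskip\noindent
\emph{Witnesses in the blocks.} The game is finite, so it is enough to beat each fixed strategy of Chooser. Against such a strategy there are at most $T$ plays of the above form. Together they involve at most $tT$ pairs $(i,F_i)$ and at most $sT$ tests.

For $b=L,\dots,1$, we now find $A^b\in\MK(\Omega_b,z_b)$ and sets $Q_v^b\subseteq X_b$ for $v\in V_0$. List the pairs $(i,F_i)$ from all the plays, together with the elements of $\Omega_{b'}\setminus\dom A^{b'}$ for all $b'>b$. The list has at most $t_b$ members. By Lemma~\ref{lem:guess}, in some copy of $H_b$ their words are all prefixes of one word of length $t_b$. In this copy, play that word and then the restrictions of all the tests, with repetitions if there are fewer than $sT$. Call this the \emph{long play}. Painter wins it, with witnesses $Q_{(v,A)}$ and $C_{(v,A),a}$.

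Let $\zeta(A)$ record, for all $v\in V_0$ and $a\in[sT]$, a bit telling whether $(v,A)$ is $a$-heavy, followed by the elements of $C_{(v,A),a}$ padded with zeros to length $d-1$. Take $A_1,\dots,A_p$ from Lemma~\ref{lem:kneser}, and put $A^b=A_1$ and $Q^b_v=Q_{(v,A_1)}$.

The set $Q_v^b$ lies in Painter's last set of the long play, and hence in $U^b(i,F)$ for every listed pair. In particular, every tuple $\bx$ with $x_j\in Q^{b_j}_{v(j)}$ and distinct $b_j$ is admissible. Its entries lie in every $\hat U_i$ in each of the plays.

\medskip\noindent
\emph{Claim. In each of the plays, and for each $b\in B_t$, the sets $Q_v^b$ and suitable sets $C^b_{v,a}$ satisfy (V) and (E) for $J_0$.}

\smallskip
In the selected copy, $(\hat g_i,\hat U_i)$ is the answer to $F_i$ in some round $\iota(i)$ of the long play. The letter at position $\iota(i)$ has first component $i$, so $\iota$ is injective. Within this copy, $U_i$ is contained in the set of round $\iota(i)$, and $U_t$ contains the last set of the long play. Rename the coordinates in $[t_b]$ so that $\iota(i)$ becomes $i$, and number the tests so that those of the current play come first. Put $C^b_{v,a}=C_{(v,A_1),a}$.

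Property (V) follows by taking marginals. For (E), assign distinct indices $j(v)\in[p]$ to the vertices $v\in\Theta$. By Lemma~\ref{lem:kneser}, all the vertices $(v,A_{j(v)})$ are $a$-heavy. They form an edge of $J^b$ over every $\theta$ with vertex set $\Theta$. Take the distributions that the long play provides for them. Lemma~\ref{lem:kneser} also gives, for $u\ne v$,
\[
C_{(v,A_{j(v)}),a}\cap[t_b]\subseteq C^b_{v,a},\qquad
C_{(u,A_{j(u)}),a}\cap C_{(v,A_{j(v)}),a}\subseteq C^b_{u,a}\cap C^b_{v,a},
\]
which yields (E1). For (E2), use the edge given by the long play. Its colors are correct by the inclusion for $U_i$. In passing to the current play no new vertex is lost, and the permitted number of lost vertices does not decrease. This proves the claim.

\medskip\noindent
\emph{The winning play.} Let $\Xi_j$ be the space obtained by picking a uniform $b\in[L]$ and then a uniform vertex of $Q^b_{v(j)}$, and let $\beta$ record $b$. Painter chooses her sets $B_i$ by Lemma~\ref{lem:halve}. Here $f_i=\hat g_i$, and $Z_i(\bx)$ is the set of slots of $P_\bx$ that clash in round $i$ (empty if $\bx$ repeats a block).

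Once the tests are named, define the \emph{pattern} of each $b\in B_t$ as follows. It is a partial function $V_0\times[s]\times[q]^t\to[\rho]$, defined at $(v,a,w)$ when $v$ is $a$-heavy and $\nu_{v,a}(w)\ge q^{-t}/2$ for the witnesses in block $b$. Its value is a port $\alpha$ such that at least a $q^{-d-t}/(2\rho)$ fraction of the vertices $x\in Q_v^b$ have $g(x)=w$ and $\phi_a(x)=\alpha$. Such a port exists by (V). Let $\pi$ be a most frequent pattern, and let $b^*\in B_t$ have this pattern.

If slot $j$ has type $(\theta,a,w,\alpha)$ and $\pi(v(j),a,w)=\alpha$, let
\[
D_j=\{x\in\Xi_j:\beta(x)\in B_t,\ g(x)=w,\ \phi_a(x)=\alpha\}.
\]
For the other slots let $D_j=\beta^{-1}(B_t)$. Each $D_j$ has probability at least $\varepsilon$, so Lemma~\ref{lem:halve} supplies a tuple $\bx$. By (b), the piece $P_\bx$ is alive in every round. For $V_0$ we use the witnesses in block $b^*$, and for $V_1$ those of the play in $P_\bx$. Then (V) holds, and so does (E) for edges that are not crossing.

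Let $\Theta$ be the vertex set of a crossing edge, with all its elements $a$-heavy, and let $v$ be its vertex in $V_0$. The play in $P_\bx$ gives $n$ and distributions $\nu_u$ for $u\in\Theta\setminus\{v\}$. Condition $\nu_{v,a}$ on the words $w$ for which $\pi(v,a,w)$ is defined; these have total probability at least $1/2$. Appending $n-t$ uniform coordinates gives a 2-tame distribution $\nu_v$ with kernel $C_{v,a}\cap[t]$. Since $K_u\cap[t]\subseteq C_{u,a}$ for $u\ne v$, condition (E1) holds.

Finally, let $\theta$ and $(w_u)_{u\in\Theta}$ be as in (E2), and let $w'$ be the restriction of $w_v$ to $[t]$. Apply (E2) in $P_\bx$ to the edge of type $(\theta,a,w',\pi(v,a,w'))$. This gives a slot $j$. Let $e$ be this slot together with $x_j$, and let $\tau=\tau_j(\bx)$. By (a) and (b), we have $\hat g_i(x_j)=w_v(i)$ for $i\le\min(\tau,t)$, and $x_j\in U_i$ only if $i<\tau$. So $e$ has the required colors. Every coordinate counted in the bound on lost vertices for the slot is also counted in the bound for $e$.

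If $\tau=t+1$, then $x_j\in D_j$ is not lost, and we are done. Otherwise the slot clashes in round $\tau$. So $F_\tau(e)=\{x_j,e_u\}$ for some $e_u\in U_\tau$, and
\[
w_u(\tau)=\hat g_\tau(e_u)=\hat g_\tau(x_j)=w_v(\tau).
\]
Thus $\tau$ is counted in the bound for $e$. It is not counted in the bound for the slot, where $F_\tau^\bx$ chooses $\emptyset$. This pays for the loss of $x_j$, and (E2) follows.
\end{proof}

\section{Combs}\label{sec:combs}

Let $N=\lfloor q/(p+1)\rfloor$. Since $q\ge400r^2$, we have $N\ge3\sqrt q$. A \emph{comb} in $[N]^R$ is a nonempty set of words that can be listed as $v_1,\dots,v_j$ so that the following holds. For each $i<j$ there are a word $x$ and letters $\alpha<\beta$ such that $v_i$ begins with $x\alpha$, while $v_{i+1},\dots,v_j$ all begin with $x\beta$. Let $T_R$ be the hypergraph on $[N]^R$ whose edges are the combs of size at most $r$.

\begin{lemma}\label{lem:paint}
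The hypergraph $T_R$ is $(3R+1)q$-paintable.
\end{lemma}
\begin{proof}
For $R=0$ this is Lemma~\ref{lem:base}. For $R\ge1$, let $T^\beta$ consist of the words with first letter at most $\beta$ and the edges among them. Then $T^1$ is a copy of $T_{R-1}$, which is $(3R-2)q$-paintable by induction. If an edge of $T^\beta$ contains a word beginning with $\beta$, then at most one of its words does not begin with $\beta$, and those that do form a comb. So Lemma~\ref{lem:step} applies, with $J_0=T^{\beta-1}$ and with $J_1$ projecting to $T_{R-1}$. By induction on $\beta$, the hypergraph $T^\beta$ is $(3Rq+\beta(p+1))$-paintable. Now take $\beta=N$.
\end{proof}

\begin{lemma}\label{lem:comb}
Let $\MA\subseteq[N]^{7r}$ have density at least $q^{-r}$, and let each $v\in\MA$ carry a set $C_v$ of fewer than $d$ elements. Then $\MA$ contains a comb $\Theta$ of size $r$ such that fewer than $d$ elements belong to two or more of the sets $C_v$ with $v\in\Theta$.
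\end{lemma}
\begin{proof}
We shrink $\MA$ while maintaining a common prefix $x$ of its words and a set $C$ contained in all their sets $C_v$. Initially $x$ and $C$ are empty. The \emph{density} is $|\MA|/N^{7r-|x|}$. At each step, apply the first rule that is possible.
\begin{enumerate}
\item If an element outside $C$ lies in $C_v$ for at least $|\MA|/q$ words $v$, add it to $C$ and keep only those words. The density falls by a factor of at most $q$. This happens fewer than $d$ times.
\item If one letter follows $x$ in at least a third of the words, append it to $x$ and keep only those words. The density grows by a factor of at least $N/3\ge\sqrt q$.
\item Otherwise, for some $\alpha$, the words whose next letter is at most $\alpha$ form between one third and two thirds of $\MA$. Set them aside as a \emph{reservoir}. Append to $x$ the most frequent next letter $\beta>\alpha$, and keep only the words with that letter. The density falls by a factor of at most $3$.
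\end{enumerate}
Stop when there are $r-1$ reservoirs. The density never exceeds $1$, so rule 2 is used at most $6r$ times. Hence we do not run out of letters before stopping.

Take $v_r$ in the final family. For $i=r-1,\dots,1$, take $v_i$ in the $i$th reservoir so that $C_{v_i}$ meets the sets of $v_{i+1},\dots,v_r$ only within the final set $C$. This is possible because rule 1 was unavailable when the reservoir was formed: there are fewer than $r^2$ elements to avoid, and together they exclude less than an $r^2/q<1/3$ fraction of the family at that time. The words $v_1,\dots,v_r$ form the required comb.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{th:lower}.} Let $\mu=c_0(r-d)k/r^4$. If $\mu\le1$, take $G=K_{1,\rho}$. Otherwise put $m=\lfloor4\mu\rfloor\ge2\mu$. Then
\[
44rq\le44\cdot201\,r^4m/(r-d)\le k .
\]
Let $s=\lfloor\rho m^d/2\rfloor$. By Lemma~\ref{lem:paint}, $T_{7r}$ has a lift $H$ on which Painter wins the $(22rq,1,s)$-game. In particular, every choice on $H$ is $22rq$-colorable.

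Define a hypergraph $H^*$ on $V(H)\times[\rho]$. For each edge $e$ of $H$, it has an edge consisting of the pairs $(x,\alpha)$, where $x\in e$ and $\alpha$ is the port of $x$ in $e$. It also has the \emph{fibers} $\{x\}\times[\rho]$ as edges. Let $G$ be the incidence graph of $H^*$.

Consider a neighborhood system for $G$ whose sets have size at most two. The pairs it specifies in $V(H^*)$ form the union of a matching and a graph homomorphic to a choice on $H$. They can therefore be separated with $44rq\le k$ colors. In the graph of pairs that it specifies in $E(H^*)$, the fibers are independent and all other vertices have degree at most $r$. So $r+1\le k$ colors suffice there. Hence $\sigma_2(G)\le k$.

Suppose that $\sigma_\rho(G)\le s$. Then $V(H^*)$ has an $s$-coloring that is injective on every edge of $H^*$. Put $\phi_a(x)=\alpha$ if $(x,\alpha)$ has color $a$. Let Chooser play any choice followed by these tests, and take Painter's witnesses. Every vertex of $H$ lies in the domains of exactly $\rho$ tests. So for some $a$, the average over $v$ of $|Q_v\cap\dom\phi_a|/|Q_v|$ is at least $\rho/s\ge2m^{-d}$. The $a$-heavy vertices then have density at least $m^{-d}\ge q^{-r}$.

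Apply Lemma~\ref{lem:comb} to these vertices and the sets $C_{v,a}$, and take the distributions that (E) provides for the resulting comb. By (E1), at most $d-1$ coordinates lie in two of their kernels. Lemma~\ref{lem:words} gives words with
\[
|\Col(w)|\le(d-1)+(r-d-1)=r-2 .
\]
By (E2), some edge of $H$ of size $r$ has two vertices that are not lost. The corresponding edge of $H^*$ contains two vertices of color $a$, a contradiction. Therefore $\sigma_\rho(G)>\rho m^d/2\ge\rho\mu^d$.\hfill$\Box$

\section{Remarks}

Van den Heuvel~\cite{IML} states his inequality for hypergraphs: if the rank is $\rho$ and every graph obtained by choosing a pair from each edge is $k$-colorable, then the strong chromatic number is at most $k^{\rho-1}$. The hypergraphs $H^*$ show that this, too, is optimal up to a factor depending only on $\rho$.

\medskip

Theorem~\ref{th:main}(i) determines $\log\Phi(k,\rho)$ asymptotically whenever $\rho=k^{o(1)}$. Theorem~\ref{th:lower} with $r=\rho$ and $d=\lfloor\rho/2\rfloor$ determines it up to a constant factor for $\rho\le k^{1/3-\varepsilon}$, where $\varepsilon>0$ is fixed and $k$ is large. For larger $\rho$ our bounds do not match. We leave open where $\log\Psi(k)$ and $\log\sup_\rho(\Phi(k,\rho)/\rho)$ lie between $k^{1/3}$ and $k\log k$.

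\begin{thebibliography}{99}

\bibitem{Alb} M.O. Albertson, G.G. Chappell, H.A. Kierstead, A. K\"undgen and R. Ramamurthi, Coloring with no 2-colored $P_4$'s, \emph{Electron. J. Combin.} 11 (2004), R26.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{AEH} O. Amini, L. Esperet and J. van den Heuvel, A unified approach to distance-two colouring of graphs on surfaces, arXiv:0812.1345.

\bibitem{BHKL} S. Butler, M.T. Hajiaghayi, R.D. Kleinberg and T. Leighton, Hat guessing games, \emph{SIAM J. Discrete Math.} 22 (2008), 592--605.

\bibitem{Dvo} Z. Dvo\v r\'ak, On forbidden subdivision characterizations of graph classes, \emph{European J. Combin.} 29 (2008), 1321--1332.

\bibitem{DE} Z. Dvo\v r\'ak and L. Esperet, Distance-two coloring of sparse graphs, arXiv:1303.3191.

\bibitem{ER} P. Erd\H os and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

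\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999), 175--220.

\bibitem{Lov} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{IML} K. Markstr\"om (ed.), Problem collection from the IML programme: Graphs, Hypergraphs, and Computing, arXiv:1511.00270.

\bibitem{Mar} K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, \emph{Ann. Probab.} 24 (1996), 857--866.

\bibitem{Meu} F. Meunier, The chromatic number of almost stable Kneser hypergraphs, arXiv:0912.4748.

\bibitem{Raz} A.A. Razborov, Lower bounds on the monotone complexity of some Boolean functions, \emph{Dokl. Akad. Nauk SSSR} 281 (1985), 798--801.

\bibitem{Zie} G.M. Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, \emph{Invent. Math.} 147 (2002), 671--691.

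\end{thebibliography}

\end{document}
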